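\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\HH}{\mathsf{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cht}{cht}

\begin{document}

\title{The Brylinski--Kostant Filtration of an Arbitrary Nilpotent Element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a nilpotent element in the Lie algebra of a complex reductive group $G$, with associated Levi subgroup $L$. The powers of $X$ filter the multiplicity space of an irreducible $L$-module $E_\lambda$ in a $G$-module. Hague computed the jumps of this filtration when $X$ is even, $\lambda$ is dominant, and certain cohomology groups vanish. We give a formula for every nilpotent element in every type. It holds without any hypothesis for all one-dimensional $E_\lambda$, dominant or not. It also holds whenever $\lambda+\rho_L$ is at least $-1$ on the positive coroots, and for the translates of such $\lambda$ under the normalizer of $L$. The main tool is a vanishing theorem on cotangent bundles of partial flag varieties, which we prove using the affine braid group.
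\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over $\C$. The kernels of the powers of a principal nilpotent element filter each weight space of an irreducible $G$-module. By work of Brylinski \cite{Bry} and Broer \cite{Bro93}, the jumps of this filtration at a dominant weight are the coefficients of Lusztig's $q$-analog of weight multiplicity. Joseph, Letzter and Zelikson \cite{JLZ} later determined the jumps at all weights.

Hague \cite{Ha} replaced the principal nilpotent by an even nilpotent $X$. Weight spaces then give way to multiplicity spaces of irreducible modules $E_\lambda$ for the Levi factor $L$ of the parabolic $P$ associated to $X$. His main theorem identifies the jumps with a parabolic $q$-analog under three assumptions: $X$ is even, $\lambda$ is dominant, and the vector bundle on $T^*(G/P)$ defined by $E_\lambda$ has no higher cohomology.

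Our main result, Theorem \ref{th:main}, removes the first assumption entirely. When $\dim E_\lambda=1$ it removes the other two as well, so that the theorem of Joseph, Letzter and Zelikson extends to every nilpotent element. For $E_\lambda$ of any dimension it replaces them by the inequalities $(\lambda+\rho_L)(\beta^\vee)\geq -1$ for $\beta>0$, and it also covers the translates of these weights under the normalizer of $L$. When $\dim E_\lambda>1$ the definition of the filtration in \cite{Ha} needs a small correction; see Remark \ref{rem:def}.

The required vanishing is proved in section \ref{sec:cohom}, for all parabolics in all types. It halves the shift $2\rho_L$ that occurs in the vanishing theorem of \cite{Ha}, and for a Borel subgroup it reduces to Broer's necessary and sufficient condition. Part of this range can also be reached through the Hodge-theoretic results of Davis and Mason-Brown \cite{DMB}, as we explain in section \ref{sec:overview}.

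One would like to have the formula for every dominant $\lambda$. We obtain this for some nilpotents, including fifteen of the twenty distinguished orbits in type $E$, but we do not prove it in general. The dominant weights that remain lie on finitely many hyperplanes (Remark \ref{rem:left}). Section \ref{sec:examples} contains examples.

\section{Notation}

Fix a Borel subgroup $B\subseteq G$ and a maximal torus $T\subseteq B$, and let $\mf g$ and $\mf h$ be the Lie algebras of $G$ and $T$. Let $W$ be the Weyl group, $\Lambda$ the character lattice, $\Lambda_R$ the root lattice, and $\Delta^+$ the set of roots of $B$, with half sum $\rho$. Put $w*\mu:=w(\mu+\rho)-\rho$. We write $\gamma\geq\gamma'$ if $\gamma-\gamma'$ is a sum of positive roots, and we fix a $W$-invariant inner product on $\Lambda_{\mathbb R}:=\Lambda\otimes\mathbb R$. Let $D$ be the set of dominant weights, $\gamma^+$ the dominant $W$-conjugate of $\gamma$, and $V(\mu)$ the irreducible module of highest weight $\mu\in D$.

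Let $L\supseteq T$ be a standard Levi subgroup, with positive roots $\Delta_L^+$ of half sum $\rho_L$. For an $L$-dominant weight $\lambda$, let $E_\lambda$ be the irreducible $L$-module of highest weight $\lambda$. Let $Q$ be a parabolic subgroup with Levi factor $L$, not necessarily standard. We denote its unipotent radical by $U_Q$, the Lie algebra of $U_Q$ by $\mf n_Q$, and the roots of $\mf n_Q$ by $\Delta(Q)$. We let $U_Q$ act trivially on $E_\lambda$. An $L$-dominant weight $\lambda$ is \textbf{dominant for} $Q$ if $\lambda(\beta^\vee)\geq0$ for all $\beta\in\Delta(Q)$.

For a $Q$-module $N$, let $\mc L_Q(N)$ be the sheaf of sections of $G\times^QN$. With $p:T^*(G/Q)\to G/Q$ the projection, set
$$\HH^i_Q(\lambda):=H^i\big(T^*(G/Q),\,p^*\mc L_Q(E_\lambda^*)\big)=\bigoplus_{n\geq0}H^i\big(G/Q,\,\mc L_Q(S^n\mf n_Q^*\otimes E_\lambda^*)\big).$$
The same notation is used for parabolics of a reductive subgroup $M\supseteq L$, with $M$ in place of $G$.

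\section{The BK-filtration of a nilpotent element} \label{sec:bk}

\subsection{Definitions and background}

Let $X\in\mf g$ be nilpotent. After conjugation, $X$ belongs to an $sl_2$-triple $\{X,Y,H\}$ with $H\in\mf h$ dominant. Let $L$ be the centralizer of $H$ and $P$ the standard parabolic with Levi factor $L$. Recall that $X$ is \textbf{even} if $\beta(H)$ is even for every root $\beta$.

Let $M\supseteq T$ be the connected reductive subgroup whose roots are those $\beta$ with $\beta(H)$ even. Its Lie algebra contains the triple. There $X$ is even, with associated parabolic $P_M:=P\cap M$ and Levi factor $L$.

\begin{definition}
Let $\lambda$ be $L$-dominant and let $V$ be a finite-dimensional $G$-module. The \textbf{BK-filtration} of $\Hom_L(E_\lambda,V)$ is
$$\mc F^n:=\{\phi\in\Hom_L(E_\lambda,V): X^{n+1}\circ\phi=0\}\qquad(n\geq0),$$
with $\mc F^n:=0$ for $n<0$. Its \textbf{jump polynomial} is
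$$r_V^{X,\lambda}(q):=\sum_n\dim(\mc F^n/\mc F^{n-1})\,q^n.$$
\end{definition}

\begin{remark} \label{rem:def}
In \cite{Ha}, $X^{n+1}$ is only required to kill the highest weight vector of $\phi(E_\lambda)$. If $\dim E_\lambda=1$ this is the same condition. In general it is weaker, and Example 1 shows that the condition above is the one needed for Theorem \ref{th:hague}.
\end{remark}

\begin{definition}
Let $Q$ be a parabolic subgroup of $M$ with Levi factor $L$. Define $m_V^{Q,\lambda}(q)\in\mathbb Z[q]$ to be the coefficient of $e^\lambda$ in
\begin{equation} \label{eq:m}
\ch V\cdot\prod_{\beta\in\Delta_L^+}(1-e^{-\beta})\prod_{\beta\in\Delta(Q)}\frac{1-e^{-\beta}}{1-qe^{-\beta}}\,.
\end{equation}
When $V=V(\mu)$ we write $r_\mu^{X,\lambda}$ and $m_\mu^{Q,\lambda}$.
\end{definition}

By the Weyl character formula,
$$m_\mu^{P_M,\lambda}(q)=\sum_{w\in W}(-1)^{l(w)}p_q(w*\mu-\lambda),$$
where $p_q(\gamma)$ is the coefficient of $e^\gamma$ in
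$$\prod_{\beta(H)>0\text{ even}}(1-qe^\beta)^{-1}\prod_{\beta(H)>0\text{ odd}}(1-e^\beta)^{-1}.$$
For even $X$ this is the parabolic $q$-analog of \cite{Ha}. Lecouvey \cite{Le} uses a similar partition function for a nilpotent that is principal in a Levi subalgebra, acting on weight spaces.

\begin{theorem}[Hague \cite{Ha}] \label{th:hague}
Let $X$ be even and let $\lambda,\mu\in D$. If $\HH^i_P(\lambda)=0$ for all $i>0$, then $r_\mu^{X,\lambda}(q)=m_\mu^{P,\lambda}(q)$.
\end{theorem}

\subsection{Main result}

\begin{theorem} \label{th:main}
Let $X$ be any nilpotent element, let $\lambda$ be $L$-dominant, and let $Q$ be a parabolic subgroup of $M$ with Levi factor $L$. In each of the following cases,
$$r_\mu^{X,\lambda}(q)=q^c\,m_\mu^{Q,\lambda}(q)\qquad\text{for all }\mu\in D.$$
\begin{enumerate}[(a)]
\item $\dim E_\lambda=1$ and $\lambda$ is dominant for $Q$. Here $c$ is the largest integer such that $X^c$ does not kill the $\lambda$-weight space of $V(\lambda^+)$.
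\item $Q=wP_Mw^{-1}$ with $w\in N_M(L)$, and
$$(\lambda+\rho_L)(\beta^\vee)\geq-1\qquad\text{for all }\beta\in\Delta(Q).$$
Here $c=\frac12\lambda(wH-H)$.
\item $Q$ and $c$ are as in (b), $\lambda$ is dominant for $Q$, $M$ is simply laced, and at most one root in $\Delta_L^+$ is not simple.
\end{enumerate}
\end{theorem}

Every character $\lambda$ of $L$ is covered by (a). Indeed, we may let $\Delta(Q)$ consist of the roots $\beta$ of $M$ for which either $\lambda(\beta^\vee)>0$, or $\lambda(\beta^\vee)=0$ and $\beta(H)>0$. For principal $X$ we recover the computation in \cite{JLZ}.

Theorem \ref{th:main} will follow from section \ref{sec:cohom} and the next statement, which contains Theorem \ref{th:hague}.

\begin{proposition} \label{pr:cond}
Let $X$, $\lambda$ and $Q$ be as in the first sentence of Theorem \ref{th:main}, and assume that $\HH^i_Q(\lambda)=0$ for all $i>0$. Assume also that either $\dim E_\lambda=1$, or $Q=wP_Mw^{-1}$ with $w\in N_M(L)$. Then there is an integer $c$ such that $r_V^{X,\lambda}=q^cm_V^{Q,\lambda}$ for all $V$. In the second case $c=\frac12\lambda(wH-H)$.
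\end{proposition}

\begin{remark} \label{rem:left}
Take $Q=P_M$. If $\lambda\in D$ is not covered by (b), then $\lambda(\alpha^\vee)<-\rho_L(\alpha^\vee)$ for some simple root $\alpha$ of $M$. These weights lie on finitely many hyperplanes. If $M$ has only components of type $A$, Kato's vanishing theorem \cite{Ka,Gr} and Proposition \ref{pr:cond} cover them too. We make no claim about them in the remaining cases outside (a) and (c).
\end{remark}

\subsection{Proof of Theorem \ref{th:main}}

\subsubsection{Outline of proof}
Each $Q$ gives a degeneration of $M/L$ to $T^*(M/Q)$, and hence a filtration $\mc H_Q$ of the multiplicity space. As in \cite{Bry} and \cite{Ha}, cohomology vanishing shows that $\mc H_Q$ has jump polynomial $m^{Q,\lambda}_V$. We then show that all the filtrations $\mc H_Q$ can be read off from the single line $tH+X$. This lets us compare each of them with $\mc F$.

\subsubsection{The proof}
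Both polynomials in Proposition \ref{pr:cond} depend only on the restriction of $V$ to $M$. In proving it we therefore assume that $M=G$, so that $X$ is even. The case $X=0$ is trivial, so assume $X\neq0$. We use the following standard facts about even nilpotents \cite{CM}:
\begin{equation} \label{eq:even}
\dim G^X=\dim L,\qquad G^X\subseteq P,\qquad G.X\cap\mf n_P=P.X .
\end{equation}

Write $E:=E_\lambda$ and $\mf a:=\C H\oplus\mf n_Q$. Let $t$ be the $Q$-invariant linear function on $\mf a$ giving the coefficient of $H$. No root in $\Delta(Q)$ vanishes on $H$, so $(u,t)\mapsto u.(tH)$ is an isomorphism from $U_Q\times\C^*$ onto $\{t\neq0\}\subseteq\mf a$. Hence the $Q$-equivariant maps $\{t\neq0\}\to\Hom(E,V)$ that are homogeneous of degree $n$ are exactly the maps
$$s_{\phi,n}\big(u.(tH)\big):=t^n\,u\circ\phi,\qquad\phi\in\Hom_L(E,V).$$
Let $\mc H^n_Q$ be the space of those $\phi$ for which $s_{\phi,n}$ extends to a polynomial map on $\mf a$.

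\begin{lemma} \label{lem:euler}
If $\HH^i_Q(\lambda)=0$ for all $i>0$, then
$$\sum_n\dim(\mc H_Q^n/\mc H_Q^{n-1})\,q^n=m_V^{Q,\lambda}(q).$$
\end{lemma}

\begin{proof}
By Frobenius reciprocity,
$$\mc H^n_Q\cong\big(H^0(G/Q,\mc L_Q(S^n\mf a^*\otimes E^*))\otimes V\big)^G.$$
Multiplication by $t$ gives exact sequences
$$0\to S^{n-1}\mf a^*\to S^n\mf a^*\to S^n\mf n_Q^*\to0.$$
By induction on $n$, the sheaves $\mc L_Q(S^n\mf a^*\otimes E^*)$ have no higher cohomology. Therefore
$$\dim\mc H_Q^n/\mc H_Q^{n-1}=\sum_i(-1)^i\dim\big(H^i(G/Q,\mc L_Q(S^n\mf n_Q^*\otimes E^*))\otimes V\big)^G.$$
Let $B':=(B\cap L)U_Q$. The right side is unchanged if we replace $Q$ by $B'$ and $E^*$ by $\C_{-\lambda}$. By the theorems of Bott and Weyl, a composition factor $\C_{-\gamma}$ of $S^n\mf n_Q^*\otimes\C_{-\lambda}$ contributes the coefficient of $e^\gamma$ in $\ch V\cdot\prod_{\beta\in\Delta(B')}(1-e^{-\beta})$. Summing over all factors gives (\ref{eq:m}).
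\end{proof}

Set $u(t):=\exp(-X/2t)$, so that $u(t).(tH)=tH+X$. Since $G/Q$ is complete, the curve $t\mapsto u(t)Q$ extends to $t=0$. Choose a rational map $g:\C\dashrightarrow G$, regular at $0$, that lifts this curve. Write
\begin{equation} \label{eq:k}
g(t)^{-1}u(t)=u'(t)\,k(t),\qquad u'(t)\in U_Q,\quad k(t)\in L.
\end{equation}

\begin{lemma} \label{lem:curve}
We have $\phi\in\mc H_Q^n$ if and only if $t^n\,u(t)\circ\phi\circ k(t)^{-1}$ is regular at $t=0$.
\end{lemma}

\begin{proof}
The curve
$$x(t):=g(t)^{-1}.(tH+X)=u'(t).(tH)$$
lies in $tH+\mf n_Q$ and is regular at $0$. The point $x(0)\in\mf n_Q$ is conjugate to $X$. By (\ref{eq:even}) its $Q$-orbit has dimension at least $\dim Q-\dim L$, so this orbit is dense in $\mf n_Q$.

For $\phi\neq0$ write $s_{\phi,n}=t^js_0$, where $j\in\mathbb Z$ and $s_0$ is a polynomial map that is not identically zero on $\mf n_Q$. Since $s_0$ is equivariant, $s_0(x(0))\neq0$. So $j\geq0$ if and only if $s_{\phi,n}(x(t))$ is regular at $0$. Finally,
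$$s_{\phi,n}(x(t))=t^nu'(t)\circ\phi=g(t)^{-1}\circ\big(t^nu(t)\circ\phi\circ k(t)^{-1}\big).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:cond}]
Suppose that $k(t)^{-1}$ acts on $E$ as $t^cA(t)$, with $A(t)$ regular and invertible at $0$. By Lemma \ref{lem:curve}, $\phi\in\mc H_Q^n$ if and only if $t^{n+c}\exp(-X/2t)\circ\phi$ is regular at $0$. This says that $\mc H^n_Q=\mc F^{n+c}$, and Lemma \ref{lem:euler} gives the formula. If $\dim E=1$ then such a $c$ certainly exists, and it does not depend on $V$.

Now let $Q=wPw^{-1}$. We have $X\in g(0).\mf n_Q=g(0)w.\mf n_P$, so $g(0)w\in P$ by (\ref{eq:even}). Thus $u(t)Q$ tends to $w^{-1}Q$ as $t\to0$. Let $U^-$ be the unipotent radical of the parabolic opposite to $P$. The set $U^-w^{-1}Q=U^-Pw^{-1}$ is open in $G$, so it contains $u(t)$ for small $t\neq0$.

Let $h:\C^*\to T$ be the cocharacter with differential $H$, and put $h':=whw^{-1}$. Both $h$ and $h'$ are central in $L$. We have $u(a^2t)=h(a)^{-1}u(t)h(a)$, and conjugation by $h(a)$ preserves $U^-w^{-1}Q$. So we may write
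$$u(1)=v\,w^{-1}u_1k_1,\qquad v\in U^-,\quad u_1\in U_Q,\quad k_1\in L.$$
Conjugating by $h(a)$ gives
$$u(a^2)=\big(h(a)^{-1}vh(a)\big)\,w^{-1}\,\big(h'(a)^{-1}u_1h'(a)\big)\,\big(h'(a)^{-1}k_1h(a)\big).$$
Since $X$ is even, the first factor is a regular function of $t=a^2$, also at $t=0$. We may therefore take $g(t)$ to be the product of the first two factors. Then $k(t)$ is the last factor, and $k(t)^{-1}$ acts on $E$ as $t^{\lambda(wH-H)/2}\,k_1^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We apply the vanishing theorems below to $M$, with the Borel subgroup $(B\cap L)U_Q$. The hypothesis of Proposition \ref{pr:cond} holds by Theorem \ref{th:broer}(i) in case (a), by Corollary \ref{cor:rho} in case (b), and by Proposition \ref{pr:small} in case (c).

It remains to identify $c$ in case (a). Take $\mu=\lambda^+$. If $\eta$ is a nonempty sum of roots in $\Delta_L^+\cup\Delta(Q)$, then $|\lambda+\eta|>|\lambda|$, so $\lambda+\eta$ is not a weight of $V(\mu)$. Hence $m_\mu^{Q,\lambda}=1$ and $r_\mu^{X,\lambda}=q^c$, which is the stated description of $c$.
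\end{proof}

\section{Cohomology of Flag Varieties} \label{sec:cohom}

\subsection{Overview and Background} \label{sec:overview}

In this section $P$ is an arbitrary standard parabolic, with Levi factor $L$, and $\lambda$ is $L$-dominant. Passing to the universal cover of the derived group does not change $\HH^i_P(\lambda)$, so we assume that $G$ is semisimple and simply connected.

Put $\tN:=G\times^B\mf n_B$, and let $\OO(\gamma)$ be the pullback of $\mc L_B(\C_{-\gamma})$ to $\tN$. For $\gamma\in\Lambda$, let $\gamma^\star$ be the least dominant weight $\geq\gamma$. Let $\cht(\gamma)$ be the greatest length of a strictly increasing chain of dominant weights from $\gamma^\star$ to $\gamma^+$.

\begin{theorem}[Broer \cite{Bro93,Bro94}] \label{th:broer} \quad
\begin{enumerate}[(i)]
\item If $\lambda\in D$ and $\dim E_\lambda=1$, then $\HH^i_P(\lambda)=0$ for all $i>0$.
\item $H^i(\tN,\OO(\gamma))=0$ for all $i>\cht(\gamma)$.
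\item $\OO(\gamma)$ has no higher cohomology if and only if $\gamma(\beta^\vee)\geq-1$ for all $\beta\in\Delta^+$.
\end{enumerate}
\end{theorem}

Earlier work also gives $\HH^i_P(\lambda)=0$ for $i>0$ in the following cases.
\begin{itemize}
\item $\lambda+2\rho_L\in D$; or $P$ is minimal and $\lambda\in D$ \cite{Ha}.
\item $G$ has type $A$ and $\lambda\in D$ \cite{Ka,Gr}.
\item $\lambda+\rho_L$ is dominant. This can be extracted from the vanishing theorem of Davis and Mason-Brown \cite{DMB} for Hodge modules on partial flag varieties, applied to the closed $G$-orbit in $G/B\times G/P$.
\end{itemize}

Here we prove vanishing in the following cases.
\begin{itemize}
\item $\lambda+\rho_L+\nu$ is greater than $-1$ on all positive coroots, for some $\nu$ in an explicit convex set. This includes the case where $\lambda+\rho_L$ is at least $-1$ on all positive coroots (section \ref{sec:rho}).
\item $G$ is simply laced, at most one positive root of $L$ is not simple, and $\lambda\in D$ (section \ref{sec:small}).
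\end{itemize}

The proof of the first result uses no Hodge theory and also works in good characteristic. The objects $N_\gamma$ and $N'_\gamma$ below are variants of Bezrukavnikov's exotic costandard and standard objects \cite{Be,MR}, and the use of positive braids comes from \cite{BM}. What we add is the ordering of line bundles by their distance from the point $\lambda+\rho_L+\nu$. We use that $\rho_L$ is a shortest regular weight of $L$, as in Vogan's theory of weakly unipotent modules \cite{Vo}, on which \cite{DMB} also builds.

Both results start from the following description. Let $F_\lambda$ be the restriction of $\OO(\lambda)$ to $G\times^B\mf n_P$, regarded as a sheaf on $\tN$. The Borel--Weil--Bott theorem on the fibers of $G\times^B\mf n_P\to T^*(G/P)$ gives
$$\HH^i_P(\lambda)=H^i(\tN,F_\lambda).$$
Let $\DD$ be the bounded derived category of $G$-equivariant coherent sheaves on $\tN$. We say that an object is \textbf{built from} a collection of objects if it is obtained from them by finitely many extensions. For $S\subseteq\Delta_L^+$, let $\gamma_S$ be the sum of the roots in $S$. The Koszul resolution shows that
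\begin{equation} \label{eq:koszul}
F_\lambda\text{ is built from the objects }\OO(\lambda+\gamma_S)\big[\,|S|\,\big],\qquad S\subseteq\Delta_L^+.
\end{equation}
Moreover, $\rho_L-\gamma_S$ is a weight of the irreducible $\operatorname{Lie}(L)$-module of highest weight $\rho_L$, so
\begin{equation} \label{eq:norm}
|\gamma_S-\rho_L|\leq|\rho_L|.
\end{equation}

\subsection{The braid group action}

The group $W_e:=W\ltimes\Lambda$ acts on $\Lambda_{\mathbb R}$; write $t_x$ for translation by $x$. Alcoves are taken with respect to the hyperplanes $z(\beta^\vee)\in\mathbb Z$. Let
$$A_0:=\{z:0<z(\beta^\vee)<1\text{ for all }\beta\in\Delta^+\}.$$
The length $l(y)$ of $y\in W_e$ is the number of hyperplanes separating $A_0$ from $yA_0$. The braid group $\mathbb B$ has generators $T_y$, with $T_yT_{y'}=T_{yy'}$ whenever lengths add. There is a homomorphism $x\mapsto\theta_x$ from $\Lambda$ to $\mathbb B$ with $\theta_x=T_{t_x}$ for $x\in D$.

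For a simple root $\alpha$, write $T_\alpha:=T_{s_\alpha}$ and let $P_\alpha$ be the corresponding minimal parabolic. We use the following identities \cite[\S2.2]{MR}:
\begin{gather}
T_{wt_x}=T_w\theta_x,\qquad T_{t_{wx}}=T_w\theta_xT_w^{-1}\qquad(x\in D,\ w\in W), \label{eq:braid1}\\
T_\alpha\theta_{x-\alpha}T_\alpha=\theta_x\qquad(x(\alpha^\vee)=1). \label{eq:braid2}
\end{gather}

\begin{theorem}[Riche, Bezrukavnikov--Riche \cite{Ri,BR}; see {\cite[\S3.1]{MR}}] \label{th:braid}
The group $\mathbb B$ acts on $\DD$ by triangulated autoequivalences, up to isomorphism, with the following properties.
\begin{enumerate}[(i)]
\item $\theta_x$ is tensor product with $\OO(x)$.
\item $T_\alpha\OO\cong\OO$, and $T_\alpha$ commutes with tensor product by equivariant vector bundles pulled back from $G/P_\alpha$.
\item For each $F\in\DD$ there are distinguished triangles
$$\Xi_\alpha F\to T_\alpha F\to F\to\qquad\text{and}\qquad F\to T_\alpha^{-1}F\to\Xi_\alpha F\to$$
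with $H^*(\tN,\Xi_\alpha F)=0$.
\end{enumerate}
\end{theorem}

The kernel of $T_\alpha$ is the structure sheaf of a subvariety of $\tN\times_{G/P_\alpha}\tN$, which accounts for the commutation in (ii). The triangles come from the two exact sequences of kernels in \cite[Lemma 6.1.1]{Ri}. The object $\Xi_\alpha F$ is the direct image of a complex on the $\mathbb P^1$-bundle $G\times^B\mf n_{P_\alpha}\to T^*(G/P_\alpha)$. That complex is a pullback twisted by a line bundle of degree $-1$ on the fibers, so it has no cohomology. We write the action on the left. The side is immaterial, because the Bernstein relations are invariant under reversal of words.

We shall also use \cite[\S2.4]{MR} that
\begin{equation} \label{eq:hom}
\Hom^*_{\DD}(\OO(\gamma'),\OO(\gamma))=0\qquad\text{unless }\gamma'\geq\gamma.
\end{equation}

By (iii), the functors $T_w^{\pm1}$ with $w\in W$ preserve $H^*(\tN,-)$. Applying both triangles to $T_\alpha F$ shows that, for $s=s_\alpha$,
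\begin{equation} \label{eq:quad}
T_s^2F\text{ is built from }F,\ T_sF\text{ and }T_sF[1].
\end{equation}
This holds for the affine simple reflections too. Each of them is either joined to some $s_\alpha$ by a simple edge of the Coxeter graph, or conjugate to some $s_\alpha$ by an element of length zero. In both cases $T_s$ is conjugate to $T_\alpha$ in $\mathbb B$.

For $y\in W_e$ with $y(0)=\gamma$, set
$$N_\gamma:=T_y\OO,\qquad N'_\gamma:=(T_{y^{-1}})^{-1}\OO.$$
These depend only on $\gamma$, since $T_w\OO\cong\OO$ for $w\in W$. By (\ref{eq:braid1}),
\begin{equation} \label{eq:N}
N_\gamma\cong T_v\OO(v^{-1}\gamma),\qquad N'_\gamma\cong T_{v'}\OO(v'^{-1}\gamma),
\end{equation}
where $v,v'\in W$ are such that $v^{-1}\gamma$ and $-v'^{-1}\gamma$ are dominant. The next lemma is essentially known, but we include the short proof.

\begin{lemma} \label{lem:N} \quad
\begin{enumerate}[(i)]
\item For any simple reflections $s_1,\dots,s_k$ of $W_e$, the object $T_{s_1}\cdots T_{s_k}N_\gamma$ has no cohomology in positive degrees.
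\item $\Hom^*_\DD(N'_{\gamma'},N_\gamma)=0$ if $\gamma'\neq\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be the shortest element with $y(0)=\gamma$. If $sy>y$, then $T_sN_\gamma\cong N_{s\gamma}$. If $sy<y$, then $T_sN_\gamma$ is built from $N_{s\gamma}$, $N_\gamma$ and $N_\gamma[1]$, by (\ref{eq:quad}).

(i) The object in question is therefore built from objects $N_\delta[n]$ with $n\geq0$. By (\ref{eq:N}), $H^i(\tN,N_\delta)\cong H^i(\tN,\OO(\delta^+))$, and this vanishes for $i>0$ by Theorem \ref{th:broer}.

(ii) Let $y'$ be the shortest element with $y'(0)=\gamma'$. We argue by induction on $l(y')$. If $l(y')=0$, the space is
$$\Hom^*(\OO,N_\delta)\cong\Hom^*(\OO,\OO(\delta^+)),\qquad\delta:=y'^{-1}\gamma\neq0,$$
which vanishes by (\ref{eq:hom}).

Otherwise choose $s$ with $sy'<y'$. Then $sy'$ is shortest in $sy'W$, and the space is $\Hom^*(N'_{s\gamma'},T_sN_\gamma)$. By induction it vanishes, unless $sy<y$ and $s\gamma'=\gamma$. But $s\gamma'=\gamma$ forces $y=sy'$, and then $sy=y'>y$.
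\end{proof}

For $y=t_xw\in W_e$ put $b_y:=\theta_x(T_{w^{-1}})^{-1}$.

\begin{lemma} \label{lem:walk}
Let $A$ be an alcove on which $z(\beta^\vee)>-1$ for all $\beta\in\Delta^+$. Then $A=yA_0$ for some $y$ such that, for all $\gamma$, the object $b_yN_\gamma$ has no cohomology in positive degrees.
\end{lemma}

\begin{proof}
Suppose first that $yA_0$ lies in the dominant chamber, with $y=t_xw$. Then $x\in D$. Each hyperplane separating $yA_0$ from $x+A_0$ has $A_0$ and $yA_0$ on the same side. So $l(t_x)=l(y)+l(w)$, and $b_y=T_y$.

Now let $y$ be arbitrary and let $s$ be a simple reflection of $W_e$. Suppose that passing from $yA_0$ to $ysA_0$ crosses a hyperplane in the direction of increasing $z(\beta^\vee)$, where $\beta\in\Delta^+$. We claim that $b_{ys}=b_yT_s$. Since $b_{t_xy}=\theta_xb_y$, we may translate both alcoves into the dominant chamber. There $ys>y$, and the claim follows from the first paragraph.

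Join $0$ to a generic point of $A$ by a segment. It starts in an alcove $wA_0$ with $w\in W$. By the hypothesis on $A$, it then crosses only hyperplanes $z(\beta^\vee)=m$ with $\beta\in\Delta^+$ and $m\geq1$, one at a time and in the increasing direction. Hence $A=yA_0$ with
$$b_y=(T_{w^{-1}})^{-1}T_{s_1}\cdots T_{s_k}.$$
The first factor preserves cohomology, so Lemma \ref{lem:N}(i) applies.
\end{proof}

\subsection{Ordering weights by distance}

For $\Sigma\subseteq\Lambda$, let $\DD_\Sigma$ be the thick subcategory of $\DD$ generated by the $\OO(\gamma)$ with $\gamma\in\Sigma$. For $z\in\Lambda_{\mathbb R}$ and $\gamma\in\Lambda$ put
$$\Sigma(z,\gamma):=\{\gamma'\in\gamma+\Lambda_R:|\gamma'-z|<|\gamma-z|\},\qquad\DD_{z,\gamma}:=\DD_{\Sigma(z,\gamma)}.$$

\begin{definition}
Let $y\in W_e$ and $z\in\Lambda_{\mathbb R}$. We say that $b\in\mathbb B$ has \textbf{type} $(y,z)$ if, for every $\gamma\in\Lambda$, the objects $b\,\OO(\gamma)$ and $\OO(y\gamma)$ are isomorphic in the quotient category $\DD/\DD_{yz,y\gamma}$.
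\end{definition}

The sets $\Sigma(z,\gamma)$ are finite. Induction on the distance from $z$ therefore shows that an element of type $(y,z)$ carries $\DD_{z,\gamma}$ onto $\DD_{yz,y\gamma}$. It follows that its inverse has type $(y^{-1},yz)$. It also follows that $b'b$ has type $(y'y,z)$ if $b$ has type $(y,z)$ and $b'$ has type $(y',yz)$. Clearly $\theta_x$ has type $(t_x,z)$ for every $z$.

\begin{lemma} \label{lem:type} \quad
\begin{enumerate}[(i)]
\item If $\alpha$ is simple and $-1<z(\alpha^\vee)<0$, then $T_\alpha$ has type $(s_\alpha,z)$.
\item Let $z_0\in A_0$. Then $T_w$ has type $(w,w^{-1}z_0)$ for $w\in W$, and $b_y$ has type $(y,z_0)$ for $y\in W_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $s:=s_\alpha$ and $n:=\gamma(\alpha^\vee)$. Let $I$ consist of $\gamma$ and the points of $\gamma+\mathbb Z\alpha$ that are closer to $z$ than $\gamma$ is. The values of $\alpha^\vee$ on $I$ are
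$$-n,-n+2,\dots,n\quad\text{if }n\geq0,\qquad n,n+2,\dots,-n-2\quad\text{if }n<0.$$

We claim that there is a vector bundle $\mc U$, filtered by the $\OO(\gamma')$ with $\gamma'\in I$, such that $T_\alpha\,\mc U$ is a vector bundle filtered by the $\OO(s\gamma')$ with $\gamma'\in I$. If $n\geq0$, take $\mc U$ to be the pullback of an irreducible homogeneous bundle on $G/P_\alpha$. Then $T_\alpha\,\mc U\cong\mc U$ by Theorem \ref{th:braid}(ii). If $n<0$, take $\mc U=\mc U_0\otimes\OO(\rho-\alpha)$, with $\mc U_0$ such a pullback. Then $T_\alpha\,\mc U\cong\mc U_0\otimes\OO(\rho)$ by (\ref{eq:braid2}). This proves the claim.

By induction on $|I|$, we have $T_\alpha\OO(\gamma')\in\DD_{sz,s\gamma}$ for $\gamma'\in I\setminus\{\gamma\}$. So in the quotient category $T_\alpha\OO(\gamma)\cong T_\alpha\,\mc U\cong\OO(s\gamma)$.

(ii) Let $w=s_1\cdots s_k$ be reduced, with $s_i=s_{\alpha_i}$. The value of $s_i\cdots s_1z_0$ on $\alpha_i^\vee$ is $-z_0(s_1\cdots s_{i-1}\alpha_i^\vee)$, which lies in $(-1,0)$. So (i) gives the type of $T_w$. The type of $b_y$ follows by inversion and composition.
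\end{proof}

\begin{lemma} \label{lem:Nz}
Let $z$ lie in an alcove, with $z(\beta^\vee)>-1$ for all $\beta\in\Delta^+$. For each $\gamma\in\Lambda$ there is a morphism $\OO(\gamma)\to N^z_\gamma$ in $\DD$ such that
\begin{enumerate}[(i)]
\item its cone lies in $\DD_{z,\gamma}$;
\item $\Hom^*(\DD_{z,\gamma},N^z_\gamma)=0$;
\item $H^i(\tN,N_\gamma^z)=0$ for all $i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y$ as in Lemma \ref{lem:walk}, and put $z_0:=y^{-1}z\in A_0$. By (\ref{eq:N}) and Lemma \ref{lem:type}(ii), both $N_\delta$ and $N'_\delta$ are isomorphic to $\OO(\delta)$ modulo $\DD_{z_0,\delta}$. Hence $\DD_{z_0,\delta}$ is generated by the $N'_{\delta'}$ with $\delta'\in\Sigma(z_0,\delta)$. Lemma \ref{lem:N}(ii) then gives $\Hom^*(\DD_{z_0,\delta},N_\delta)=0$.

Set $N_\gamma^z:=b_yN_{y^{-1}\gamma}$. Then (iii) holds by the choice of $y$. Since $b_y$ has type $(y,z_0)$, (ii) holds and $N^z_\gamma\cong\OO(\gamma)$ modulo $\DD_{z,\gamma}$. By (ii), this isomorphism is induced by a morphism $\OO(\gamma)\to N^z_\gamma$ in $\DD$, which gives (i).
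\end{proof}

\begin{proposition} \label{pr:ball}
Let $z\in\Lambda_{\mathbb R}$ satisfy $z(\beta^\vee)>-1$ for all $\beta\in\Delta^+$. Fix $r\geq0$ and a coset of $\Lambda_R$ in $\Lambda$. Let $\Sigma$ be the set of points of this coset at distance less than $r$ from $z$, and $\Gamma$ the set of those at distance exactly $r$. Suppose that $F\in\DD$ satisfies the following conditions:
\begin{enumerate}[(1)]
\item $F$ is built from objects $\OO(\gamma)[n]$ with $\gamma\in\Sigma\cup\Gamma$ and $n\geq0$;
\item $\Hom^*(\OO(\gamma),F)=0$ for all $\gamma\in\Sigma$.
\end{enumerate}
Then $H^i(\tN,F)=0$ for all $i>0$.
\end{proposition}

\begin{proof}
Put $z':=z-\epsilon\rho$ with $\epsilon>0$ small. Then $z'$ satisfies the hypotheses of Lemma \ref{lem:Nz}, and for each $\gamma\in\Gamma$,
\begin{equation} \label{eq:perturb}
\Sigma\subseteq\Sigma(z',\gamma)\subseteq\Sigma\cup\{\gamma'\in\Gamma:(\gamma'-\gamma,\rho)<0\}.
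\end{equation}

Fix $\gamma\in\Gamma$ and let $K$ be the cone of $\OO(\gamma)\to N^{z'}_\gamma$. We claim that $K\in\DD_\Sigma$. Write $\Sigma(z',\gamma)=\Sigma'\sqcup\Sigma''$, where $\Sigma'$ consists of the elements $\geq\gamma$. By (\ref{eq:perturb}), $\Sigma'\subseteq\Sigma$. By (\ref{eq:hom}),
$$\Hom^*(\DD_{\Sigma''},\DD_{\Sigma'})=0\qquad\text{and}\qquad\Hom^*(\DD_{\Sigma''},\OO(\gamma))=0.$$
The first equality and Lemma \ref{lem:Nz}(i) show that $K$ is a direct summand of an object $K_1$ that fits in a triangle $K''\to K_1\to K'\to$ with $K''\in\DD_{\Sigma''}$ and $K'\in\DD_{\Sigma'}$. The second equality and Lemma \ref{lem:Nz}(ii) give $\Hom(K'',K)=0$. So the projection $K_1\to K$ factors through $K'$. Thus $K$ is a direct summand of $K'$, and the claim follows.

In $\DD/\DD_\Sigma$ we therefore have $\OO(\gamma)\cong N_\gamma^{z'}$ for $\gamma\in\Gamma$. By (1), the image of $F$ in this quotient is built from the $N_\gamma^{z'}[n]$ with $\gamma\in\Gamma$ and $n\geq0$.

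These objects lie in the right orthogonal of $\DD_\Sigma$, by Lemma \ref{lem:Nz}(ii) and (\ref{eq:perturb}). So does $F$, by (2). The quotient functor is exact and fully faithful on this triangulated subcategory. Hence $F$ is built from the same objects already in $\DD$. Now apply Lemma \ref{lem:Nz}(iii).
\end{proof}

\subsection{$\lambda+\rho_L$ vanishing} \label{sec:rho}

Call $\pi\in\Lambda_{\mathbb R}$ \textbf{$L$-regular} if $\pi(\beta^\vee)\neq0$ for all $\beta\in\Delta_L^+$. Let $\Omega_L$ be the set of $\nu\in\Lambda_{\mathbb R}$ that are orthogonal to $\Delta_L^+$ and satisfy
$$|\pi-\nu|\geq|\rho_L-\nu|\qquad\text{for all $L$-regular }\pi\in\rho_L+\Lambda_R.$$

\begin{theorem} \label{th:rho}
Let $P$ be any standard parabolic and let $\lambda$ be $L$-dominant. Suppose that for some $\nu\in\Omega_L$ we have
$$(\lambda+\rho_L+\nu)(\beta^\vee)>-1\qquad\text{for all }\beta\in\Delta(P).$$
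Then $\HH^i_P(\lambda)=0$ for all $i>0$.
\end{theorem}

\begin{proof}
We apply Proposition \ref{pr:ball} to $F_\lambda$ and the coset $\lambda+\Lambda_R$, with
$$z:=\lambda+\rho_L+\nu,\qquad r:=|\rho_L-\nu|.$$
For $\beta\in\Delta_L^+$ we have $z(\beta^\vee)>0$, so $z$ satisfies the required inequalities. Since $\nu$ is orthogonal to $\Delta_L^+$, condition (1) follows from (\ref{eq:koszul}) and (\ref{eq:norm}).

Let $\gamma\in\Sigma$ and put $\pi:=\gamma-\lambda-\rho_L$. Then $\pi\in\rho_L+\Lambda_R$ and $|\pi-\nu|<r$, so $\pi$ is not $L$-regular. By Bott's theorem, the line bundle $\OO(\lambda-\gamma)=\OO(-\pi-\rho_L)$ has no cohomology on the fibers $P/B$ of $G\times^B\mf n_P\to T^*(G/P)$. Hence
$$\Hom^*(\OO(\gamma),F_\lambda)=H^*\big(G\times^B\mf n_P,\OO(\lambda-\gamma)\big)^G=0,$$
which is condition (2).
\end{proof}

\begin{corollary} \label{cor:rho}
Let $\lambda$ be $L$-dominant. If $(\lambda+\rho_L)(\beta^\vee)\geq-1$ for all $\beta\in\Delta(P)$, then $\HH^i_P(\lambda)=0$ for all $i>0$.
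\end{corollary}

\begin{proof}
Let $\pi\in\rho_L+\Lambda_R$ be $L$-regular. Its projection to the span of $\Delta_L^+$ is a regular integral weight for $L$, and so has norm at least $|\rho_L|$. Thus $|\pi|\geq|\rho_L|$, and equality forces $\pi$ to lie in this span. Since $\rho_L+\Lambda_R$ is discrete, $\Omega_L$ contains every sufficiently short vector orthogonal to $\Delta_L^+$. Take $\nu=\epsilon(\rho-\rho_L)$ with $\epsilon>0$ small. This $\nu$ is positive on $\beta^\vee$ for all $\beta\in\Delta(P)$, so Theorem \ref{th:rho} applies.
\end{proof}

By Theorem \ref{th:broer}(iii), the condition in Corollary \ref{cor:rho} is also necessary when $P=B$.

\begin{remark}
Theorem \ref{th:rho} and Corollary \ref{cor:rho} hold over an algebraically closed field of good characteristic, with $(\mf g/\operatorname{Lie}P)^*$ in place of $\mf n_P$ and $E_\lambda$ the Weyl module. Theorem \ref{th:braid} and (\ref{eq:hom}) are valid there \cite{BR,MR}. Kempf's vanishing theorem gives $\HH_P^i(\lambda)=H^i(\tN,F_\lambda)$, and \cite{KLT} replaces Broer's theorem in Lemma \ref{lem:N}.

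In the proof of Theorem \ref{th:rho}, Bott's theorem is replaced by strong linkage \cite[II.6.13]{Ja}. Nonzero cohomology on $P/B$ would produce an $L$-regular point of $\pi+\Lambda_R$ in the convex hull of the orbit of $\pi$ under the Weyl group of $L$. That point would be at distance less than $r$ from $\nu$, contrary to $\nu\in\Omega_L$.
\end{remark}

\subsection{Vanishing for small Levi factors} \label{sec:small}

In the simply laced case, the norm estimate for $\cht$ used in \cite{Ha} for minimal parabolics can be pushed further.

\begin{proposition} \label{pr:small}
Let $G$ be simply laced, and suppose that at most one root in $\Delta_L^+$ is not simple. Then $\HH^i_P(\lambda)=0$ for all $\lambda\in D$ and $i>0$.
\end{proposition}

\begin{proof}
Normalize the roots to have squared length $2$. By (\ref{eq:koszul}) and Theorem \ref{th:broer}(ii), it suffices to show that $\cht(\gamma)\leq|S|$ for $\gamma:=\lambda+\gamma_S$. This is clear if $S$ is empty.

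Otherwise write $\gamma^\star=\lambda+\sigma$. Then $\sigma\geq\gamma_S$, so $\sigma$ is a nonzero element of $\Lambda_R$ and $|\sigma|^2\geq2$. Each step in a strictly increasing chain of dominant weights raises the squared norm by at least $2$. Therefore
$$2\cht(\gamma)\leq|\gamma|^2-|\gamma^\star|^2=|\gamma_S|^2-|\sigma|^2-2(\lambda,\sigma-\gamma_S)\leq|\gamma_S|^2-2.$$
By (\ref{eq:norm}), $|\gamma_S|^2\leq2(\rho_L,\gamma_S)$. The number $(\rho_L,\gamma_S)$ is the sum of the heights of the roots in $S$, which is at most $|S|+1$. Hence $\cht(\gamma)\leq|S|$.
\end{proof}

\section{Examples} \label{sec:examples}

In the first two examples $e_{ij}$ denotes a matrix unit.

\subsection{Example 1}
Let $G=SL_4$ and $X=e_{13}+e_{24}$, so that $H=\operatorname{diag}(1,1,-1,-1)$ and $X$ is even. Take $\lambda=(1,0,0,-1)$ and $\mu=(1,1,-1,-1)=\lambda+\alpha_2$. Corollary \ref{cor:rho} applies, and $m_\mu^{P,\lambda}(q)=q$.

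Let $v_\mu$ be a highest weight vector of $V(\mu)$. The $L$-highest weight vectors of weight $\lambda$ are the multiples of $v:=e_{32}v_\mu$. We have $Xv=0$, because $\mu+\alpha_1$ and $\mu+\alpha_3$ are not weights of $V(\mu)$. Testing only the highest weight vector would therefore give the jump polynomial $1$. On the other hand, the component of weight $\mu$ in $Xe_{21}v$ is $-e_{23}v\neq0$, while $X^2$ kills the $L$-module generated by $v$. So $r_\mu^{X,\lambda}(q)=q$, as it should be.

Now take the non-dominant weight $\lambda=(0,-1,1,0)$ and the adjoint representation. Theorem \ref{th:main}(b) applies with $Q$ opposite to $P$ and $wH=-H$. We find $c=2$ and $m^{Q,\lambda}_\mu=1$, so the jump polynomial is $q^2$. Indeed, $E_\lambda$ is the $(-2)$-eigenspace of $H$ in $\mf g$.

\subsection{Example 2}
Let $G=SL_3$ and $X=e_{13}$, which is not even. Then $L=T$, $P=B$, and the roots of $M$ are $\pm(\alpha_1+\alpha_2)$. Theorem \ref{th:main}(a) computes the filtration on every weight space of every representation. On the zero weight space of the adjoint representation, (\ref{eq:m}) gives
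$$2+(q-1)=1+q.$$
This agrees with the fact that $X$ centralizes a line in $\mf h$. Lusztig's $q$-analog is $q+q^2$, so the odd roots cannot be given the weight $q$.

\subsection{Example 3}
Let $X$ be distinguished in type $E_6$, $E_7$ or $E_8$. The weighted Dynkin diagrams \cite{CM} show that at most one positive root of $L$ is not simple, except for the five orbits
$$E_7(a_5),\quad E_8(b_5),\quad E_8(a_6),\quad E_8(b_6),\quad E_8(a_7).$$
For the other fifteen orbits, Theorem \ref{th:main}(c) gives $r_\mu^{X,\lambda}=m_\mu^{P,\lambda}$ for all $\lambda,\mu\in D$.

For $E_8(a_7)$ the Levi factor has type $A_4+A_3$, and the remaining simple root $\alpha$ satisfies $2\rho_L(\alpha^\vee)=-9$. For $\lambda\in D$, the $2\rho_L$-vanishing theorem of \cite{Ha} requires $\lambda(\alpha^\vee)\geq9$. Theorem \ref{th:main}(b) applies as soon as $\lambda(\alpha^\vee)\geq4$.

To see this, note that $\lambda+\rho_L$ is then at least $-\frac12$ on $\alpha^\vee$ and at least $1$ on the other simple coroots. If a positive root $\beta\neq\alpha$ contains $\alpha$ with coefficient $k\geq1$, then $\beta(\alpha^\vee)\leq1$, so its other coefficients sum to at least $2k-1$. Hence $(\lambda+\rho_L)(\beta^\vee)\geq 2k-1-\frac k2>0$.

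\end{document}
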